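\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\T}{\mathbb T}
\newcommand{\ii}{\mathrm i}
\newcommand{\Reg}{\mathcal R}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{On the Critical Coupling for Almost Global Synchronization\\
of Kuramoto Oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A network of $n$ Kuramoto oscillators has a stable phase-locked state as soon as
the coupling $K$ exceeds the width $D$ of the natural frequencies, and D\"orfler
and Bullo showed that this state attracts all phases in a suitable arc. We ask
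how much coupling is needed to attract phases spread over the whole circle, and
we make four contributions. First, we show that a solution with initial order
parameter $r_0>0$ phase-locks if $K\ge 4D/r_0^{3/2}$. The best previous exponent
was $2$, and $3/2$ is optimal. Second, we prove almost global synchronization for
$K>4n^{3/4}D$, where the best previous bound was linear in $n$. Third, we show
that a coupling $K\ge CD$, with $C$ an absolute constant, synchronizes all initial
phases outside a set of measure $O(n^{-1/4})$. Fourth, we disprove both the strong
and the weak form of the conjecture on the pathwise critical coupling stated by
Ha and Ryoo. For $K>D$ the phase-locked state can coexist with a stable periodic
orbit that never locks, and the pathwise critical coupling exceeds a constant
times $\sqrt n\,D$ on an open set of frequencies and initial phases.
\end{abstract}

\section{Introduction}

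The \emph{Kuramoto model} \cite{K75} describes $n\ge2$ oscillators with phases
$\theta_i\in\T^1$ and natural frequencies $\omega_i\in\mathbb R$, which interact
with strength $K>0$ according to
\begin{equation}\label{eq:model}
\dot\theta_i=\omega_i-\frac Kn\sum_{j=1}^n\sin(\theta_i-\theta_j),
\qquad i\in\{1,\dots,n\}.
\end{equation}
Their coherence is measured by the order parameter
$Z=re^{\ii\psi}=\frac1n\sum_je^{\ii\theta_j}$, and their non-uniformity by the
width $D=\omega_{\max}-\omega_{\min}$.

\subsection*{From Local to Almost Global Synchronization}

The main theorem of D\"orfler and Bullo \cite{DB} identifies $K>D$ as the exact
condition for exponential synchronization under all distributions of the natural
frequencies in $[\omega_{\min},\omega_{\max}]$. Its region of attraction consists
of phases in an arc of length at most $\pi$, and so it covers an exponentially
small fraction of the state space. Simulations suggest that the same condition
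synchronizes almost all initial phases \cite{HR}. The best rigorous results known
to us are those of Ha and Ryoo \cite{HR}, who require $K>1.6\,D/r(0)^2$ for a
given initial condition and $K>1.6\,nD$ for almost all of them.

\subsection{Contributions}

This paper narrows the gap from both sides.

First, we prove that $K\ge4D/r(0)^{3/2}$ implies phase locking, and that the
exponent $3/2$ cannot be lowered; see Theorem~\ref{thm:main} and
Proposition~\ref{prop:sharp}.

Second, we show that for $K>4n^{3/4}D$ the conclusions of \cite{DB} hold for
almost all initial phases.

Third, we remove the dependence on $n$ from the coupling, at the price of an
exceptional set of measure $O(n^{-1/4})$.

Fourth, we show that the picture suggested by simulations is false. There are
open sets of parameters with $K>D$ for which an open set of initial phases never
locks; see Theorem~\ref{thm:cycle}. Moreover, no constant multiple of $D$ bounds
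the pathwise critical coupling almost everywhere; see Theorem~\ref{thm:path}.
These two theorems refute both forms of \cite[Conjecture~2.1]{HR}.

We do not decide whether, for each \emph{fixed} $K\ge CD$ with $C$ a large
absolute constant, the exceptional set has measure exactly zero.

Section~\ref{sec:notions} fixes the notions of synchronization and collects basic
facts, and Section~\ref{sec:review} reviews the known bounds.
Section~\ref{sec:suff} contains the sufficient conditions and
Section~\ref{sec:obs} the counterexamples. Section~\ref{sec:concl} concludes.

\subsubsection*{Notation}
We write $\vol$ for the uniform probability measure on $\T^n$. As in \cite{DB},
$\Delta(\gamma)$ is the set of $\theta\in\T^n$ whose entries lie in the interior
of an arc of length $\gamma$, and $\bar\Delta(\gamma)$ is the corresponding set
for closed arcs. For $A\subset\{1,\dots,n\}$ we set
$\avg{f_j}_A=\frac1n\sum_{j\in A}f_j$, and we omit $A$ when it contains all
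indices. In particular, $\omega_{\rm avg}=\avg{\omega_j}$. Solutions are lifted to
$\mathbb R^n$ whenever phases are compared. The letters $c$ and $C$ denote
positive absolute constants, which may change from line to line.

\section{Phase Locking, Synchronization, and the Order Parameter}
\label{sec:notions}

A solution of \eqref{eq:model} \emph{phase-locks} if every difference
$\theta_i(t)-\theta_j(t)$ converges as $t\to\infty$. The limit may be an unstable
configuration. The following result describes convergence to the stable one.

\begin{theorem}[Synchronization from an arc {\cite[Theorem 4.1]{DB}}]
\label{thm:DB}
Let $K>D$, and define $\gamma_{\min}\in[0,\pi/2[$ and
$\gamma_{\max}\in{]\pi/2,\pi]}$ by $\sin\gamma_{\min}=\sin\gamma_{\max}=D/K$.
Every solution starting in $\Delta(\gamma_{\max})$ approaches
$\bar\Delta(\gamma_{\min})$, and its frequencies $\dot\theta_i$ converge
exponentially to $\omega_{\rm avg}$.
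\end{theorem}

For $K>D$, let $\Reg\subset\T^n$ be the set of initial phases whose solutions
enter $\Delta(\gamma_{\max})$ in finite time. These solutions phase-lock and
satisfy the conclusions of Theorem~\ref{thm:DB}. We say that synchronization is
\emph{almost global} if $\vol\Reg=1$.

A rotating frame shifts all $\omega_i$ by a common constant, and a change of time
scale multiplies $\omega$ and $K$ by a common factor. Neither operation affects
the notions above, and we use both freely.

\begin{lemma}[Mean-field identities]\label{lem:id}
The model \eqref{eq:model} reads
$\dot\theta_i=\omega_i+K\im(Ze^{-\ii\theta_i})$, and the following hold:
\begin{enumerate}
\item[1)] for all $i$ and $k$,
\begin{equation}\label{eq:diff}
\dot\theta_i-\dot\theta_k=\omega_i-\omega_k
-2K\sin\Bigl(\frac{\theta_i-\theta_k}2\Bigr)
\re\bigl(Ze^{-\ii(\theta_i+\theta_k)/2}\bigr);
\end{equation}
\item[2)] if $r>0$ and $s=\avg{\sin^2(\theta_j-\psi)}^{1/2}$, then
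$\dot r\ge Krs^2-s\max_j|\omega_j|$; and
\item[3)] the Jacobian is symmetric, its diagonal entries are
$K\bigl(\frac1n-\re(Ze^{-\ii\theta_i})\bigr)$, and its trace is $K(1-nr^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statements 1) and 3) are direct computations. For 2), insert
$\dot\theta_j=\omega_j-Kr\sin(\theta_j-\psi)$ into
$\dot r=-\avg{\sin(\theta_j-\psi)\dot\theta_j}$ and apply the Cauchy--Schwarz
inequality.
\end{proof}

\begin{lemma}[Convergence to equilibria]\label{lem:grad}
Consider \eqref{eq:model} in the frame where $\omega_{\rm avg}=0$.
\begin{enumerate}
\item[1)] A solution with bounded phase differences converges to an equilibrium.
\item[2)] The initial phases whose solutions converge to an equilibrium with a
positive eigenvalue form a null set.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement 1) is a known consequence of the {\L}ojasiewicz inequality; see
\cite{HLX} and \cite[Proposition~2.1 and Remark~2.2]{HR}. Statement 2) is also
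standard. By the center-stable manifold theorem \cite[Theorem~III.7]{Shub}, each
such equilibrium has a neighborhood in which all orbits that never leave it lie
on a $C^1$ disk of positive codimension. Countably many of these neighborhoods
cover all such equilibria. Hence the set in question lies in the preimages of
countably many disks under the flow at integer times.
\end{proof}

\section{A Review of Bounds for Almost Global Synchronization}\label{sec:review}

\subsection{Sufficient Bounds}

The smallest coupling for which a phase-locked state exists is known implicitly
\cite{VM} and is at most $D$. Ha, Kim, and Ryoo \cite{HKR} proved that generic
initial phases lock for a sufficiently large coupling, which depends on the data.
Ha and Ryoo \cite{HR} obtained the explicit condition $K>1.6\,D/r(0)^2$ by
combining Lemma~\ref{lem:id}, 2) with the confinement of a majority of the
oscillators to an arc. From the divergence in Lemma~\ref{lem:id}, 3) they deduced
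the bound $1.6\,nD$ for almost all initial phases. The extension to small inertia
in \cite{CDHR1} has the same quadratic dependence on $r(0)$.

For the Winfree model, whose mean field has a fixed direction, Ryoo \cite{Ryoo}
recently proved a condition with exponent $3/2$ and an almost global bound
independent of $n$. In the Kuramoto model the direction $\psi$ can turn rapidly
when $r$ is small, and this is the difficulty we have to overcome.

\subsection{The Conjectured Bounds}

The \emph{pathwise critical coupling} is defined in \cite{HR} by
\[
K_{\rm pc}(\theta(0),\omega)=\inf\{K_*>0 \mid
\text{the solution from $\theta(0)$ phase-locks for every } K>K_*\}.
\]
Conjecture~2.1 of \cite{HR}, attributed there to Ha, has two forms. The
\emph{weak form} asserts that $K_{\rm pc}\le CD$ for almost all
$(\theta(0),\omega)$, with $C$ independent of $n$. The \emph{strong form} asserts
this with $C=1$. For the model with inertia, \cite[Conjecture~1.1]{CDHR2} proposes
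that almost all solutions lock whenever a phase-locked state exists. As noted in
\cite{Ryoo} for the Winfree model, a bound on $K_{\rm pc}$ is stronger than almost
global convergence for each fixed $K$, because it involves all large couplings at
once.

\subsection{Coexisting Attractors}

Maistrenko, Popovych, Burylko, and Tass \cite{MPBT} described the
desynchronization of three oscillators by a Cherry flow on the two-torus. For
infinite populations with bimodal Lorentzian frequencies, Martens et al.\
\cite{Martens} found that partial locking can coexist with a limit cycle that ends
in a homoclinic bifurcation. Both phenomena have counterparts in
Section~\ref{sec:obs}. We know of no earlier example of a second attractor in the
regime $K>D$.

\section{Sufficient Conditions for Almost Global Synchronization}\label{sec:suff}

Our main theorem extends the region of attraction of Theorem~\ref{thm:DB} beyond
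the half circle.

\begin{theorem}[Synchronization from arbitrary phases]\label{thm:main}
Consider the Kuramoto model \eqref{eq:model} with arbitrary natural frequencies of
width $D$. The following statements hold:
\begin{enumerate}
\item[1)] \textbf{region of attraction:} a solution phase-locks if
$\rho=\sup_{t\ge0}r(t)$ is positive and
\begin{equation}\label{eq:cond}
K\ge 4D/\rho^{3/2},
\end{equation}
and in particular if $r(0)>0$ and $K\ge4D/r(0)^{3/2}$. Up to a null set, all
initial phases satisfying \eqref{eq:cond} belong to $\Reg$;
\item[2)] \textbf{almost global synchronization:} if $K>4n^{3/4}D$, then
$\vol\Reg=1$; and
\item[3)] \textbf{scale-free coupling:} there is an absolute constant $C$ such
that $K\ge CD$ implies $\vol\Reg\ge1-Cn^{-1/4}$.
\end{enumerate}
\end{theorem}

Statement 1) improves the condition of \cite{HR} whenever $r(0)<0.16$, and
statement 2) improves it for all $n\ge40$. Statements 2) and 3) together give
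$\vol\Reg\ge1-C(D/K)^{1/3}$ for all $K\ge CD$, uniformly in $n$ and $\omega$.

Like \cite{HKR,HR}, the proof of 1) confines a majority of the oscillators. It has
two new ingredients. We start at a time when $r$ is close to its supremum, so that
the minority cannot later turn the mean field far from the majority without
violating $r\le\rho$. We also control the spread of the majority in mean square,
which allows its arc to have a fixed length. Statement 2) follows from 1) by the
volume argument of \cite{HR}. For 3) we follow the unstable mode of the incoherent
state, given by the dispersion relation of Strogatz and Mirollo \cite{SM}, until
1) applies.

\begin{proof}
Throughout, we normalize $K=1$ and $|\omega_j|\le D/2$.

\step{Statement 1), choice of a majority:}
Set $a=\rho^{3/2}/8$. Then $|\omega_j|\le a\le\rho/8$. Let $t_k\ge0$ maximize
$r(t)-t/k$. Then $r(t_k)\to\rho$, and $\dot r(t_k)\le1/k$ for large $k$. By
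Lemma~\ref{lem:id}, 2), we have $\limsup_k s(t_k)^2\le a^2/\rho^2=\rho/64$. Hence
there is a time $t_0$ with
\[
r(t_0)\ge0.99\rho,\qquad s(t_0)^2\le\rho/60 .
\]
Let $A$ be the set of indices whose phases are at distance less than $\pi/6$ from
$\psi$ at time $t_0$, and lift these phases to a common interval. Define
\[
p=|A|/n,\qquad Z_A=\avg{e^{\ii\theta_j}}_A=|Z_A|e^{\ii\psi_A},\qquad v=p-|Z_A| .
\]
If $\cos\varphi\le\sqrt3/2$, then
$1+\cos\varphi=\sin^2\varphi/(1-\cos\varphi)\le7.5\sin^2\varphi$. Therefore
$r=\avg{\cos(\theta_j-\psi)}\le p-(1-p)+7.5s^2$ at time $t_0$, which gives
\begin{equation}\label{eq:maj}
2p-1\ge0.865\rho .
\end{equation}
Since $1-\cos\varphi\le\sin^2\varphi$ for $|\varphi|\le\pi/2$, we also have
$v(t_0)\le\avg{1-\cos(\theta_j-\psi)}_A\le\rho/60$.

\step{Statement 1), cohesiveness of the majority:}
We claim that for all $t\ge t_0$
\begin{equation}\label{eq:inv}
\max_{i,k\in A}(\theta_i-\theta_k)\le\pi/3,\qquad v\le0.06\rho .
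\end{equation}
Both inequalities are strict at $t_0$. Consider a time at which \eqref{eq:inv}
holds, and write $Ze^{-\ii\psi_A}=X+\ii Y$. By \eqref{eq:maj},
$X\ge|Z_A|-(1-p)=2p-1-v\ge0.8\rho$. Since $X^2+Y^2\le\rho^2$, we obtain
\begin{equation}\label{eq:XY}
X\ge0.8\rho,\qquad |Y|\le0.6\rho .
\end{equation}

Let $k\in A$ have the smallest phase in $A$, and let $i$ be \emph{any} index with
$\theta_i-\theta_k\in\pi/3+2\pi\mathbb Z$. The angle $\psi_A$ lies in
$[\theta_k,\theta_k+\pi/3]$, so it is within $\pi/6$ of $\theta_k+\pi/6$. Thus
\eqref{eq:diff} and \eqref{eq:XY} yield
\begin{equation}\label{eq:barrier}
\dot\theta_i-\dot\theta_k\le2a-\Bigl(\frac{\sqrt3}2X-\frac12|Y|\Bigr)
\le0.25\rho-0.39\rho<0 .
\end{equation}

Next, for $j\in A$ let $\varphi_j=\theta_j-\psi_A$, and set
$S=\avg{\sin^2\varphi_j}_A$. Then $|\varphi_j|\le\pi/3$,
$\avg{\sin\varphi_j}_A=0$, and $v=\avg{1-\cos\varphi_j}_A\le\frac23S$. From
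$\dot\theta_j=\omega_j-X\sin\varphi_j+Y\cos\varphi_j$ we get
\[
-\dot v=-\avg{\sin\varphi_j\,\dot\theta_j}_A
=XS+Y\avg{\sin\varphi_j(1-\cos\varphi_j)}_A-\avg{\omega_j\sin\varphi_j}_A .
\]
Here $|\sin\varphi_j|(1-\cos\varphi_j)=\sin^2\varphi_j\,|\tan(\varphi_j/2)|
\le\sin^2\varphi_j/\sqrt3$. Hence, by \eqref{eq:XY},
\[
-\dot v\ge\sqrt S\,\bigl(0.45\rho\sqrt S-a\bigr).
\]
If $v=0.06\rho$, then $\sqrt S\ge0.3\sqrt\rho$. The last factor is then at least
$(0.135-0.125)\rho^{3/2}>0$, and so $\dot v<0$. Together with \eqref{eq:barrier},
this shows that neither inequality in \eqref{eq:inv} can become an equality for a
first time. The claim follows.

\step{Statement 1), convergence:}
By \eqref{eq:barrier}, no difference $\theta_i-\min_{k\in A}\theta_k$ can reach a
level in $\pi/3+2\pi\mathbb Z$ from below after time $t_0$. By the reflection
$(\theta,\omega)\mapsto(-\theta,-\omega)$, the same is true for
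$\max_{k\in A}\theta_k-\theta_i$. So all phase differences are bounded, and the
solution phase-locks by Lemma~\ref{lem:grad}, 1).

The limit configuration has $r\ge0.8\rho$ by \eqref{eq:XY}, and therefore
\[
|\sin(\theta_j-\psi)|=|\omega_j-\omega_{\rm avg}|/r\le5/16 .
\]
If $\cos(\theta_j-\psi)>0$ for all $j$, then the limit lies in the open set
$\Delta(\pi/2)\subset\Delta(\gamma_{\max})$, and $\theta(0)\in\Reg$. Otherwise the
Jacobian at the limit is symmetric with a positive diagonal entry, by
Lemma~\ref{lem:id}, 3), and so it has a positive eigenvalue. By
Lemma~\ref{lem:grad}, 2), this occurs only for a null set of initial phases.

\step{Statement 2):}
Choose $\rho_0\in{]0,n^{-1/2}[}$ with $\rho_0^{3/2}\ge4D$. The set $B$ of initial
phases with $\sup_{t\ge0}r(t)\le\rho_0$ is closed and positively invariant. On $B$
the divergence is at least $1-n\rho_0^2>0$. Liouville's formula gives
$\vol B\ge e^{(1-n\rho_0^2)t}\vol B$ for all $t\ge0$, and hence $\vol B=0$. Outside
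$B$, statement 1) applies.

\step{Statement 3), the unstable mode:}
Now let $a=D/2$ be smaller than a sufficiently small absolute constant. The map
$\lambda\mapsto\frac12\avg{\lambda/(\lambda-\ii\omega_j)}$ sends the disk
$|\lambda-\frac12|\le\frac1{20}$ into the disk $|\lambda-\frac12|\le2a$, so it has
a fixed point $\lambda$ there. Set $\kappa=\re\lambda$ and
$w_j=1/(2(\lambda-\ii\omega_j))$. Then
\[
\avg{w_j}=1,\qquad|w_j-1|\le7a\le1/10,\qquad\kappa\ge0.45 .
\]
The phasors $z_j=e^{\ii\theta_j}$ satisfy
$\dot z_j=\ii\omega_jz_j+\frac12(Z-\bar Zz_j^2)$, and
$\ii\omega_jw_j=\lambda w_j-\frac12$. Hence $W=\avg{w_jz_j}$ obeys
\begin{equation}\label{eq:W}
\dot W=\lambda W-\tfrac12\bar Z\,\avg{w_jz_j^2}.
\end{equation}
We compare $z_j$ with the free rotation $\zeta_j(t)=z_j(0)e^{\ii\omega_jt}$. Define
\[
I(t)=\int_0^tr(\tau)\,d\tau,\qquad
F=|\avg{(w_j-1)\zeta_j}|+|\avg{w_j\zeta_j^2}|,\qquad
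N^2=\int_0^\infty e^{-t/10}F(t)^2\,dt .
\]
Since $|z_j-\zeta_j|\le I$, we have
\begin{equation}\label{eq:rQ}
r\le|W|+F+I/10,\qquad|\avg{w_jz_j^2}|\le F+3I .
\end{equation}

Let $E(t)=|W(0)|e^{\kappa t}$, and consider an interval starting at $0$ on which
$|W|\le2E$. There $\dot I\le2E+F+I/10$. The Gronwall and Cauchy--Schwarz
inequalities give $I\le6E+4Ne^{t/10}$. By \eqref{eq:rQ}, the last term of
\eqref{eq:W} has modulus at most $C(E^2+F^2+N^2e^{t/5})$. Variation of constants
now yields
\begin{equation}\label{eq:voc}
|e^{-\lambda t}W(t)-W(0)|\le C_1\bigl(|W(0)|E(t)+N^2\bigr)
\end{equation}
with an absolute constant $C_1$. Put $c_1=1/(4C_1)$, and assume that
\begin{equation}\label{eq:event}
|W(0)|\ge n^{-3/4},\qquad N^2\le c_1n^{-3/4}.
\end{equation}
As long as $E\le c_1$, inequality \eqref{eq:voc} implies $E/2\le|W|\le3E/2$, so the
bound $|W|\le2E$ persists. Thus $|W|\ge c_1/2$ at some time $t\ge0$. As
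$|Z-W|\le7a$, we obtain $\rho\ge c_1/2-7a\ge c_1/4$, and \eqref{eq:cond} holds for
small $a$.

\step{Statement 3), the exceptional set:}
Under $\vol$ the initial phases are independent and uniform. Hence $F(t)^2$ has
expectation at most $3/n$, and $N^2$ has expectation at most $30/n$. By Markov's
inequality, the second condition in \eqref{eq:event} fails with probability at most
$Cn^{-1/4}$. The variable $n\re W(0)$ is a sum of $n$ independent centered terms,
each bounded by $1.1$ and of variance at least $0.4$. By the Berry--Esseen theorem,
the first condition fails with probability at most $C(n^{-1/4}+n^{-1/2})$.
Statement 1) completes the proof.
\end{proof}

\subsection{Optimality of the Exponent}

Already four oscillators show that statement 1) is tight up to the constant.

\begin{proposition}[The exponent $3/2$ is optimal]\label{prop:sharp}
Let $n=4$. There is $c>0$ such that, for every sufficiently small $D/K>0$, some
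frequencies of width $D$ admit a solution that does not phase-lock and has
$r(0)\ge c\,(D/K)^{2/3}$.
\end{proposition}

\begin{proof}
Let $K=1$, and take the frequencies $\pm\nu(1+b)$ and $\pm\nu(1-b)$. Here
$\nu\in{]0,1[}$, and $b>0$ is a small absolute constant fixed below. The phases
$\pm(\sigma+\frac\pi2-d)$ and $\pm(\sigma-\frac\pi2+d)$ solve \eqref{eq:model},
with $Z=\cos\sigma\sin d$, provided that
\[
\dot\sigma=\nu-\sin\sigma\cos\sigma\sin^2d,\qquad
\dot d=-b\nu+\cos^2\sigma\sin d\cos d .
\]
Integrate backward from $(\sigma,d)=(\Sigma,0)$ as long as $|d|\le1$ and
$|\dot\sigma-\nu|\le\nu/2$. Write $\sin d\cos d=kd$ with $k\in[1/3,1]$, and use
$\sigma$ as the independent variable. Then
\begin{equation}\label{eq:d}
d(\sigma)=\int_\sigma^\Sigma\frac{b\nu}{\dot\sigma(\tau)}
\exp\Bigl(-\int_\sigma^\tau\frac{k(u)\cos^2u}{\dot\sigma(u)}\,du\Bigr)d\tau\ge0 .
\end{equation}
The integral of $\cos^2$ over any interval of length $l$ is at least
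$(l-|\sin l|)/2\ge c\min\{l^3,l\}$. Hence $d\le Cb\nu^{1/3}$. If
$\xi=|\cos\sigma|\ge\nu^{1/3}$, then $\cos^2u\ge\xi^2/4$ on
$[\sigma,\sigma+\xi/2]$. Splitting \eqref{eq:d} at $\sigma+\xi/2$ gives
\[
d\le Cb\bigl(\nu/\xi^2+\nu^{1/3}e^{-\xi^3/(36\nu)}\bigr)\le Cb\,\nu/\xi^2 .
\]
So for every value of $\xi$ we have $|\dot\sigma-\nu|\le\xi d^2\le Cb^2\nu$. For
small $b$ both constraints hold strictly, and \eqref{eq:d} is valid for all
$\sigma\le\Sigma$.

Let $\sigma_0=\arccos\nu^{1/3}$ and $\Sigma\ge\sigma_0+1$. On
$[\sigma_0,\sigma_0+\nu^{1/3}]$ we have $\cos^2u\le4\nu^{2/3}$, so \eqref{eq:d}
yields $d(\sigma_0)\ge\frac23e^{-8}b\,\nu^{1/3}$. Let $d_0$ be a limit point of
$d(\sigma_0)$ as $\Sigma\to\infty$. By continuous dependence, the solution from
$(\sigma_0,d_0)$ has $\dot\sigma\ge\nu/2$ for all $t\ge0$, and so it does not
phase-lock. Finally, $r(0)=\nu^{1/3}\sin d_0\ge c\nu^{2/3}$ and $D=2\nu(1+b)$.
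\end{proof}

\section{Obstructions to Almost Global Synchronization}\label{sec:obs}

\subsection{A Stable Periodic Orbit above the Critical Coupling}

We first show that $K>D$ does not imply almost global synchronization.

\begin{theorem}[Coexistence of locking and slipping]\label{thm:cycle}
Let $n\ge49$, or let $n\ge25$ be odd. There is a nonempty open set of parameters
$(\omega,K)$ with $K>D$ for which \eqref{eq:model} has, modulo rotations, an
exponentially stable periodic orbit along which a phase difference grows by $2\pi$
in each period. In particular, an open set of initial phases does not phase-lock.
For $n=25$ one can take $K>1.1\,D$.
\end{theorem}

Theorem~\ref{thm:cycle} refutes the strong form of the conjecture, even for fixed
$K$. It also refutes the first-order version of \cite[Conjecture~1.1]{CDHR2}, since
a stable phase-locked state exists for these parameters.

The example consists of two large groups with opposite frequencies and a small
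group with frequency near zero. Each slip of the large groups reverses the mean
field and leaves the small group opposite to it. In that position the small group
weakens the mean field, and it stays there long enough to permit the next slip. The
proof finds a homoclinic loop in the three-group dynamics, obtains a stable cycle
by the classical argument of Andronov and Leontovich (see
\cite[Section~6.2]{Kuz}), and verifies that the groups do not split.

\begin{proof}
\step{Reduction to two dimensions:}
Write $n=2m+\ell$ with $\ell\in\{1,2\}$, so that $\mu=\ell/n\le1/25$. Let $K=1$.
Take groups of sizes $m,m,\ell$ with frequencies $a,-a,\eta$ and common phases
$\theta_+,\theta_-,\theta_0$. The variables $x=(\theta_+-\theta_-)/2$ and
$y=\theta_0-(\theta_++\theta_-)/2$ satisfy
\begin{equation}\label{eq:xy}
\dot x=a-\sin x\,\bigl((1-\mu)\cos x+\mu\cos y\bigr),\qquad
\dot y=\eta-\cos x\sin y .
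\end{equation}
The points $(x,y)$, $(x,y+2\pi)$, and $(x-\pi,y+\pi)$ represent the same
configuration. We therefore work in the strip $|x|\le\pi/2$. An orbit that
\emph{exits} at $(\pi/2,y)$ re-enters at $(-\pi/2,y+\pi)$.

Let $f_\pm(x)=\sin x\,((1-\mu)\cos x\pm\mu)$. Each derivative $f_\pm'$ is a
quadratic polynomial in $\cos x$ with exactly one positive root, and both functions
are unimodal on $[0,\pi/2]$. The maximum $a_0$ of $f_-$ is attained at some
$x_0\in{]0,\pi/4[}$, and
\[
\frac12>a_0\ge f_-\Bigl(\frac\pi4\Bigr)=\frac12-\frac{1+\sqrt2}2\,\mu>0.451
>\frac{\sqrt3}4(1+\mu)=f_+\Bigl(\frac\pi3\Bigr).
\]
Since $f_+(x_0)>a_0$, the equation $f_+=a_0$ has exactly two roots in $[0,\pi/2]$.
They are simple and satisfy $0<x_1<x_0<x_2<\pi/3$. For $(a,\eta)=(a_0,0)$, the
point $(x_1,0)$ is a hyperbolic sink of \eqref{eq:xy}, and $(x_2,0)$ is a
hyperbolic saddle. As $\cos x_2>1/2$, the divergence at the saddle is
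\begin{equation}\label{eq:div}
-(1-\mu)\cos2x_2-(1+\mu)\cos x_2<-\mu .
\end{equation}
We now fix a sufficiently small $\delta>0$, set $a=a_0+\delta$, and let $\eta$ vary
in $[0,\delta]$. Then $D=2a<1=K$. For $\mu=1/25$ one finds
$\cos x_0=(1+\sqrt{4609})/96$ and $a_0=0.4519\ldots$, so that $K>1.1\,D$.

\step{Phase portrait in the strip:}
We have $\dot x\ge a-\mu>0$ for $x\le0$, and $\dot x\ge a-\mu-\cos x$ for $x\ge0$.
So an orbit that never exits eventually satisfies $x>0$ and
$\cos x\ge a-\mu>2/5$. In this region $\dot y<0$ at $y=\pi/2$ and $\dot y>0$ at
$y=-\pi/2$, and hence the lifted coordinate $y$ stays bounded. Moreover,
$\dot x=-\partial_xU$ and $\mu\dot y=-\partial_yU$ for
\[
U=-ax-\mu\eta y+\tfrac12(1-\mu)\sin^2x-\mu\cos x\cos y .
\]
Such an orbit therefore approaches the set of equilibria.

At an equilibrium $\sin y=\eta/\cos x$, so that $\cos y=\pm1+O(\delta^2)$. The
negative sign would give $\dot x=a-f_-(x)+O(\delta^2)\ge\delta-O(\delta^2)>0$. The
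positive sign gives $f_+(x)=a_0+O(\delta)$. By the implicit function theorem, the
only equilibria are the continuations of the sink and the saddle.

The vector field points strictly inward on the boundary of
$Q=[0,x_0]\times[-\pi/2,\pi/2]$. Indeed, $\dot x\le\delta-\mu\sin x_0<0$ on the side
$x=x_0$, and the other three sides are immediate. The interior of $Q$ contains the
sink, and the saddle lies outside $Q$. Thus each orbit in the strip does exactly one
of three things: it exits, it enters the interior of $Q$, or it converges to the
saddle.

For $\delta=\eta=0$ the unstable separatrices of the saddle lie on the line $y=0$.
The left one enters the interior of $Q$, and the right one exits. Both properties
persist for small $\delta$. Let $(\pi/2,u(\eta))$ be the exit point. Then $u$ is
continuous, $u(0)=0$, and $u\to0$ uniformly as $\delta\to0$. Also $u\ge0$, because
for $\eta>0$ the saddle lies above the line $y=0$, on which $\dot y>0$. Let
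$\Gamma_\eta$ be the continuation of this separatrix from the re-entry point
$(-\pi/2,\pi+u(\eta))$.

\step{A homoclinic loop:}
The orbit $\Gamma_0$ lies on the line $y=\pi$, where $\dot x=a-f_-(x)\ge\delta$ for
$x\ge0$. Hence it exits.

For $\Gamma_\delta$, set $w=y-\pi\ge0$. This orbit reaches $x=0$ in bounded time,
with $w$ still small. Since $|f_-''|\le2$, we have
\[
\dot x\le\delta+(x-x_0)^2,\qquad\dot w=\delta+\cos x\sin w\ge\delta+w/3
\]
as long as $0\le x\le x_0$ and $0\le w\le\pi/2$. So $x$ needs a time of at least
$\delta^{-1/2}$ to reach $x_0$, whereas $w$ reaches $\pi/2$ within a time
$O(\log(1/\delta))$. At that moment the orbit is in $Q$, and it then enters the
interior.

The values $\eta\in[0,\delta]$ for which $\Gamma_\eta$ exits, and those for which it
enters the interior of $Q$, form two disjoint relatively open sets. Let $\eta^*$ be
the smallest value outside the first set. Then $0<\eta^*<\delta$, and $\eta^*$
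belongs to neither set. Thus $\Gamma_{\eta^*}$ converges to the saddle.

\step{A stable cycle:}
For $\eta$ near $\eta^*$, the stable manifold of the saddle crosses the line
$x=-\pi/2$ at a height $y_s(\eta)$, which is continuous in $\eta$ and satisfies
$y_s(\eta^*)=\pi+u(\eta^*)$. Nearby orbits on one side of $y_s(\eta)$ follow the
left separatrix into $Q$. Those on the other side follow the right separatrix and
exit. On this second side, let $P_\eta(y)$ be the height of re-entry. Liouville's
formula gives
\[
P_\eta'(y)=\frac{\dot x(\text{entry})}{\dot x(\text{exit})}\,
\exp\int\operatorname{div}\,dt ,
\]
where the integral is taken along the orbit and both velocities lie in
$[a-\mu,a+\mu]$. As $y\to y_s(\eta)$, the transit time tends to infinity, and all but
a bounded part of it is spent in a fixed small neighborhood of the saddle. By
\eqref{eq:div}, we obtain $P_\eta(y)\to\pi+u(\eta)$ and $P_\eta'(y)\to0$, uniformly
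for $\eta$ near $\eta^*$.

For $\eta$ slightly below $\eta^*$, the orbit $\Gamma_\eta$ exits. So $\pi+u(\eta)$
lies on the second side, at a distance $e(\eta)>0$ from $y_s(\eta)$, and
$e(\eta)\to0$ as $\eta\uparrow\eta^*$. Let $J$ be the closed interval of length
$2e(\eta)$ with endpoint $y_s(\eta)$ and midpoint $\pi+u(\eta)$. For $\eta$ close to
$\eta^*$ we have $|P_\eta'|\le1/2$ on $J$, so the continuous extension of $P_\eta$ is
a contraction of $J$ into itself. Its fixed point differs from $y_s(\eta)$ and
defines an exponentially stable periodic orbit of \eqref{eq:xy}. Along this orbit
$\theta_+-\theta_-$ grows by $2\pi$ per period. As $\eta\uparrow\eta^*$, the period
tends to infinity, while the time spent away from the saddle stays bounded.

\step{Stability in the full state space:}
The linearization of \eqref{eq:model} along the orbit preserves the space of vectors
that are constant on each group. It also preserves, for each group, the space of
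vectors that are supported on this group and have zero sum. On the latter space it
acts as the scalar $-\re(Ze^{-\ii\theta_g})$, where $\theta_g$ is the phase of the
group. At $(x_2,0)$ these scalars are $-r\cos x_2$ for the large groups and $-r$ for
the small group, where $r=(1-\mu)\cos x_2+\mu>0$. They remain negative near the
saddle, so their integrals over one period are negative for $\eta$ close to $\eta^*$.
Hence, modulo rotations, all nontrivial Floquet multipliers lie inside the unit
circle. Such an orbit persists under every small change of $(\omega,K)$.
\end{proof}

\subsection{Unboundedness of the Pathwise Critical Coupling}

The weak form of the conjecture fails for a different reason. A set of non-locking
solutions of codimension one can sweep out an open set as $K$ varies.

\begin{theorem}[No scale-free pathwise bound]\label{thm:path}
For every sufficiently large $n$ there is a nonempty open set of pairs
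$(\theta(0),\omega)$ on which
\[
K_{\rm pc}(\theta(0),\omega)\ge\sqrt n\,D/140 .
\]
\end{theorem}

The exceptional coupling in the proof depends on $\theta(0)$, so this theorem is
compatible with Theorem~\ref{thm:main}, 3). We find it by a shooting argument of
Wa\.zewski type.

\begin{proof}
Write $n=2m+\ell$ with $\ell\in\{1,2\}$, set $L=\sqrt{n/128}$, and let $K\in[L,2L]$.
Take groups $G_+$ and $G_-$ of size $m$ whose frequencies are within $n^{-3}$ of $1$
and $-1$, respectively. Let the remaining $\ell$ frequencies, including $\omega_n$,
be within $n^{-3}$ of $10$. Then $D\le12$. Let $\alpha_\pm$ be the mean of the lifted
phases in $G_\pm$, and set $x=(\alpha_+-\alpha_-)/2$. Let $\mathcal N$ be the set of
configurations in which both groups have diameter at most $1/(2n)$ and
\[
0<x<\pi/2,\qquad 1/4\le L\cos x\le2 .
\]

\step{Dynamics in $\mathcal N$:}
On $\mathcal N$ we have $K\cos x\le4$, $\sin x=1-o(1)$, and $r\le\cos x+O(1/n)$. Here
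and below, the error terms are uniform as $n\to\infty$. Since $K/n\to0$, the model
\eqref{eq:model} gives $\dot\alpha_\pm=\pm(1-K\cos x)+o(1)$ and
$\dot\theta_n\ge10-Kr-o(1)$. Therefore
\begin{equation}\label{eq:block}
\dot x=1-K\cos x+o(1),\qquad
\dot\theta_n-\tfrac12(\dot\alpha_++\dot\alpha_-)\ge5 .
\end{equation}
In particular, a solution that stays in $\mathcal N$ does not phase-lock.

Suppose that $\theta_i-\theta_k=1/(2n)$ for two members of the same group, and let
$\chi=(\theta_i+\theta_k)/2$. Then
\[
\re(Ze^{-\ii\chi})\ge\frac{2m}n\cos^2x-\frac\ell n-\frac1n
\ge\frac1{32L^2}-\frac3n=\frac1n .
\]
By \eqref{eq:diff}, $\dot\theta_i-\dot\theta_k\le2n^{-3}-K/(4n^2)<0$. So solutions can
leave $\mathcal N$ only through the faces $L\cos x=1/4$ and $L\cos x=2$. By
\eqref{eq:block}, the vector field points strictly outward on both.

\step{Shooting in $K$:}
Fix any $\theta(0)$ in the interior of $\mathcal N$ with $0.6<L\cos x<0.8$. These
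initial phases form an open set. The couplings $K\in[L,2L]$ for which the solution
first leaves through the first face, and those for which it first leaves through the
second, form two disjoint relatively open sets. For $K=L$ we have $\dot x\ge0.1$
wherever $L\cos x\le0.8$, so the solution leaves through the first face. For $K=2L$
we have $\dot x\le-0.1$ wherever $L\cos x\ge0.6$, so it leaves through the second.
Since $[L,2L]$ is connected, there is $K\in{]L,2L[}$ for which the solution never
leaves $\mathcal N$. Hence $K_{\rm pc}\ge L\ge\sqrt n\,D/140$.
\end{proof}

\section{Conclusions}\label{sec:concl}

We extended the region of attraction in the theorem of D\"orfler and Bullo to almost
all phases with $r(0)\ge(4D/K)^{2/3}$, and we showed that this power of $D/K$ is
optimal. Synchronization is almost global for $K>4n^{3/4}D$, and it occurs with high
probability for $K\ge CD$. On the other hand, the condition $K>D$ does not exclude a
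second attractor, and the conjectured bound on the pathwise critical coupling fails
in both of its forms.

Let $C_n$ be the infimum of all $\kappa\ge1$ such that $K>\kappa D$ implies almost
global synchronization for every $\omega\in\mathbb R^n$. Our results give
$1<C_n\le4n^{3/4}$ for $n\ge49$, as well as $C_{25}>1.1$. Whether $C_n$ is bounded
remains open. By Proposition~\ref{prop:sharp}, an upper bound below the order
$n^{3/4}$ cannot come from a better exponent in \eqref{eq:cond}.

\begin{thebibliography}{99}

\bibitem{CDHR1} H.~Cho, J.-G.~Dong, S.-Y.~Ha, and S.-Y.~Ryoo,
\emph{Quantitative relaxation dynamics from generic initial configurations in the
inertial Kuramoto model}, arXiv:2503.00720, 2025.

\bibitem{CDHR2} H.~Cho, J.-G.~Dong, S.-Y.~Ha, and S.-Y.~Ryoo,
\emph{Inertia perturbation theory for the inertial Kuramoto model},
arXiv:2508.11241, 2025.

\bibitem{DB} F.~D\"orfler and F.~Bullo,
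\emph{On the critical coupling for Kuramoto oscillators},
SIAM J. Appl. Dyn. Syst., 10 (2011), pp.~1070--1099; arXiv:1011.3878.

\bibitem{HKR} S.-Y.~Ha, H.~K.~Kim, and S.~W.~Ryoo,
\emph{Emergence of phase-locked states for the Kuramoto model in a large coupling
regime}, Commun. Math. Sci., 14 (2016), pp.~1073--1091.

\bibitem{HLX} S.-Y.~Ha, Z.~Li, and X.~Xue,
\emph{Formation of phase-locked states in a population of locally interacting
Kuramoto oscillators}, J. Differential Equations, 255 (2013), pp.~3053--3070.

\bibitem{HR} S.-Y.~Ha and S.~W.~Ryoo,
\emph{Asymptotic phase-locking dynamics and critical coupling strength for the
Kuramoto model}, Comm. Math. Phys., 377 (2020), pp.~811--857; arXiv:2004.05252.

\bibitem{K75} Y.~Kuramoto,
\emph{Self-entrainment of a population of coupled non-linear oscillators},
Lecture Notes in Physics 39, Springer, 1975, pp.~420--422.

\bibitem{Kuz} Yu.~A.~Kuznetsov,
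\emph{Elements of Applied Bifurcation Theory}, 3rd ed., Springer, 2004.

\bibitem{MPBT} Yu.~Maistrenko, O.~Popovych, O.~Burylko, and P.~A.~Tass,
\emph{Mechanism of desynchronization in the finite-dimensional Kuramoto model},
Phys. Rev. Lett., 93 (2004), 084102.

\bibitem{Martens} E.~A.~Martens, E.~Barreto, S.~H.~Strogatz, E.~Ott, P.~So, and
T.~M.~Antonsen,
\emph{Exact results for the Kuramoto model with a bimodal frequency distribution},
Phys. Rev. E, 79 (2009), 026204.

\bibitem{Ryoo} S.-Y.~Ryoo,
\emph{Almost global convergence of the Winfree model} (also titled \emph{On
oscillator death in the Winfree model}), arXiv:2601.01203, 2026.

\bibitem{Shub} M.~Shub,
\emph{Global Stability of Dynamical Systems}, Springer, 1987.

\bibitem{SM} S.~H.~Strogatz and R.~E.~Mirollo,
\emph{Stability of incoherence in a population of coupled oscillators},
J. Stat. Phys., 63 (1991), pp.~613--635.

\bibitem{VM} M.~Verwoerd and O.~Mason,
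\emph{Global phase-locking in finite populations of phase-coupled oscillators},
SIAM J. Appl. Dyn. Syst., 7 (2008), pp.~134--160.

\end{thebibliography}
\end{document}
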